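\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[$\dbar$ on rough products]{Product domains, arbitrary planar factors,\\ and $L^p$ estimates for $\dbar$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation $\dbar u=f$ is solved with $L^p$ bounds on products of planar open sets, with no assumption on their boundaries, for $(0,q)$-forms and all $1\le p\le\infty$. The solution operator is linear, and no derivatives of $f$ enter the estimate. Up to a factor depending only on the dimension, the best constant is the $q$-th largest of the one-variable constants of the factors. Strongly pseudoconvex factors with $C^2$ boundary are also treated.
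\end{abstract}

\maketitle

\section*{Introduction}

If $\Omega\subset\C$ is an open set of finite area $|\Omega|$, the Cauchy transform
\[
\cc g(z)=\frac1\pi\int_\Omega\frac{g(\zeta)}{z-\zeta}\,dA(\zeta)
\]
solves $\partial u/\partial\bar z=g$. Its norm on $L^p(\Omega)$ is at most $2(|\Omega|/\pi)^{1/2}$ for every $p\in[1,\infty]$. The boundary of $\Omega$ plays no role.

Less has been known on a product $D=D_1\times\dots\times D_n$ of planar sets. For factors with piecewise $C^1$ boundary and closed $(0,1)$-forms $f$, Chen and McNeal \cite{CM} solved $\dbar u=f$ by iterated Cauchy transforms. They bounded $\|u\|_{L^p}$ by the $L^p$ norms of $f$ and of certain barred derivatives of $f$, of order up to $n-1$. Later work, reviewed below, removed the derivatives, either by integrating by parts or by using $L^p$ bounded projections onto holomorphic functions. Those arguments require boundaries that are at least Lipschitz.

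This paper shows that neither derivatives of the data nor regularity of the boundary is needed. For $f=\sum_Jf_J\,d\bar z_J$, write $\|f\|_p=\sum_J\|f_J\|_{L^p(D)}$, and let $L^p_*(D)=\bigoplus_qL^p_{(0,q)}(D)$. Derivatives are taken in the sense of distributions, and open sets are nonempty.

\begin{theorem}\label{T:area}
Let $D=D_1\times\dots\times D_n$, where the $D_j\subset\C$ are arbitrary open sets of finite area, and let $p\in[1,\infty]$. There is a linear operator $H$ on $L^p_*(D)$, lowering degree by one, such that
\begin{equation}\label{E:homotopy}
f=\dbar Hf+H\dbar f
\end{equation}
for every $q\ge1$ and every $f\in L^p_{(0,q)}(D)$ with $\dbar f\in L^p_*(D)$. It satisfies
\[
\|Hf\|_p\le C_n\max_j|D_j|^{1/2}\,\|f\|_p,
\]
where $C_n$ depends only on $n$. In particular $\dbar(Hf)=f$ when $\dbar f=0$.
\end{theorem}

The factors may be infinitely connected, slit, or have boundaries of positive area. The case $p=\infty$, $q=1$ answers Kerzman's sup-norm question \cite{Kerzman} on every bounded product of planar domains.

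Theorem \ref{T:area} follows from a sharp result that covers all planar factors. Let $\kappa_{p,q}(D)\in[0,\infty]$ be the infimum of the numbers $K$ such that every $\dbar$-closed $f\in L^p_{(0,q)}(D)$ equals $\dbar u$ for some $u$ with $\|u\|_p\le K\|f\|_p$. For $\Omega\subset\C$, put $\kappa_p(\Omega)=\kappa_{p,1}(\Omega)$.

\begin{theorem}\label{T:sharp}
Let $D_1,\dots,D_n\subset\C$ be arbitrary open sets, $p\in[1,\infty]$, and $1\le q\le n$. Number the factors of $D=D_1\times\dots\times D_n$ so that $\kappa_p(D_1)\ge\dots\ge\kappa_p(D_n)$. Then
\[
c\,\kappa_p(D_q)\le\kappa_{p,q}(D)\le C_n\,\kappa_p(D_q),
\]
where $c>0$ is absolute and $C_n$ depends only on $n$.

If $\kappa_p(D_q)<\infty$, there is a linear operator $H$ on $L^p_*(D)$, lowering degree by one and of norm at most $C_n\kappa_p(D_q)$, such that \eqref{E:homotopy} holds for forms of degree at least $q$ with $f,\dbar f\in L^p_*(D)$. If $\kappa_p(D_q)=\infty$, the range of $\dbar:L^p_{(0,q-1)}(D)\to L^p_{(0,q)}(D)$ is not closed.
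\end{theorem}

Thus the $L^p$ estimate holds for $(0,q)$-forms on $D$ exactly when it fails on fewer than $q$ of the factors.

The proof splits a one-variable solution operator into pieces $T_k$ of norm $O(2^{-k})$ for which $\dbar T_k+T_k\dbar$ is uniformly bounded. A telescoping sum, given in Section \ref{S:formula}, turns such pieces into a homotopy operator on the product. The main point is that the splitting exists on \emph{every} planar open set, with absolute constants. This is proved in Section \ref{S:planar}.

The same sum accommodates factors of higher dimension.

\begin{theorem}\label{T:higher}
Let $p\in[1,\infty]$ and $D=D_1\times\dots\times D_n$. Suppose each $D_j$ is either an open subset of $\C$ with $\kappa_p(D_j)<\infty$, or a bounded strongly pseudoconvex domain in $\C^{n_j}$ with $C^2$ boundary. Then there is a bounded linear operator $H$ on $L^p_*(D)$, lowering degree by one, such that \eqref{E:homotopy} holds for forms of positive degree with $f,\dbar f\in L^p_*(D)$.
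\end{theorem}

This removes all derivatives from the $L^p$ estimate in \cite{CM} for strongly pseudoconvex factors. It is proved in Section \ref{S:higher}.

Sup-norm estimates on the bidisc, for smooth data, go back to Henkin \cite{Henkin}. After \cite{CM}, Fassina and Pan \cite{FP} obtained them on planar products for sufficiently smooth data, and Dong, Pan and Zhang \cite{DPZ} for continuous data. Kerzman's question was settled by Yuan \cite{Yuan} for $C^2$ factors and by Li \cite{Li} for $C^{1,\alpha}$ factors. Their estimates are for $(0,1)$-forms and $1\le p\le\infty$.

The closest results are those of \cite{LLL} and \cite{YZ}. Li, Long and Luo \cite{LLL} treat $(0,1)$-forms on $\Omega^n$, for $\Omega$ bounded and Lipschitz and $1<p\le\infty$. (Their hypothesis is phrased through the boundary distance $\delta$, but their estimates use the length of the boundary and the integrability of $\delta^{-\beta}$ for $\beta<1$.) Yao and Zhang \cite{YZ} obtain homotopy formulas in all degrees, with $W^{k,p}$ bounds for $1<p<\infty$. Their factors include bounded Lipschitz planar domains, $C^2$ strongly pseudoconvex domains, and smooth convex domains of finite type. Theorem \ref{T:area} drops the boundary hypothesis from the planar $L^p$ results of both papers, includes both endpoints in every degree, and gives a constant independent of $p$ and of the shape of the factors. Theorem \ref{T:higher} is contained in \cite{YZ} when $1<p<\infty$ and the planar factors are bounded and Lipschitz. For $p=\infty$ and regular factors it overlaps with the estimates of Sergeev and Henkin \cite{SH} on pseudoconvex polyhedra.

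For $p=2$, Hilbert space methods apply. Closed range and the spectrum of the complex Laplacian on products are treated in \cite{CS,Chak}, and the planar sets with $\kappa_2<\infty$ are characterized in \cite{GLR}. Theorem \ref{T:sharp} is an $L^p$ counterpart of that product theory. The operator $H$ depends on $p$, although its bound in Theorems \ref{T:area} and \ref{T:sharp} does not. No claim is made about the canonical solution or about Sobolev norms.

Several ideas below are borrowed. Composing homotopies factor by factor is due to Nijenhuis and Woolf \cite{NW}; see also \cite{CM,YZ}. Moving derivatives onto the variables in which the kernel is less singular is the mechanism of \cite{FP,DPZ,Li}. Section \ref{S:planar} is a dual form of Vitushkin's localization and coefficient matching \cite{Vit}. It uses a Cl\'ement-type approximation \cite{Clement} and an argument in the style of Maz'ya's capacitary inequalities \cite{Mazya}. Obtaining linear operators from finite dimensional convexity is familiar from extension theory \cite{Fef}.

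\section{The basic formula}\label{S:formula}

\subsection{Notation}
Fix $p\in[1,\infty]$, with conjugate exponent $p'$. In this section $D=D_1\times\dots\times D_n$, with $D_j\subset\C^{n_j}$ open. Let
\[
\cd^p=\{f\in L^p_*(D):\dbar f\in L^p_*(D)\}.
\]
The pairing $\langle f,\psi\rangle=\sum_J\int f_J\psi_J$ is bilinear.

An operator $L$ on $L^p_*(D)$ \emph{lives on $D_j$} if $L(\alpha\wedge\beta)=(L'\alpha)\wedge\beta$ whenever $\alpha$ contains only differentials from $D_j$ and $\beta$ is a product of differentials from the other factors. Here $L'$ is a degree preserving integral operator on $D_j$, the other variables being parameters, and the absolute values of the coefficients of its kernel must define bounded operators on $L^p(D_j)$. By Fubini's theorem, operators living on different factors commute.

\subsection{Dyadic systems}

\begin{definition}\label{D:system}
Let $A\ge1$ and $R>0$. A dyadic system on the factor $D_j$, with constants $(A,R)$, consists of operators $T_{j,k}$ and $L_{j,k}$ on $L^p_*(D)$, $k\ge0$, such that:
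\begin{itemize}
\item[(S1)] $T_{j,k}$ lowers degree by one and $L_{j,k}$ lives on $D_j$;
\item[(S2)] $\|T_{j,k}\|\le AR(k+1)2^{-k}$ and $\|L_{j,k}\|\le A(k+1)$;
\item[(S3)] $\dbar T_{j,k}f+T_{j,k}\dbar f=L_{j,k}f$ for $f\in\cd^p$.
\end{itemize}
Put $S_{j,m}=I-\sum_{k<m}L_{j,k}$. The system is complete if also:
\begin{itemize}
\item[(S4)] for each test form $\psi$ on $D$ there is $C_\psi$ such that
\[
|\langle S_{j,m}f,\psi\rangle|\le C_\psi2^{-m}\|f\|_p\qquad(m\ge0)
\]
whenever every term of $f\in L^p_*(D)$ contains a differential from $D_j$.
\end{itemize}
\end{definition}

On functions, the $S_{j,m}$ stand in for a projection onto holomorphic functions. Their norms may grow with $m$, but only polynomially, and that is enough.

\begin{proposition}\label{P:product}
Suppose each factor carries a dyadic system with constants $(A,R)$. Let $\nu$ be the sum of the dimensions of the factors whose system is not complete. Then
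\begin{equation}\label{E:H}
H=\sum_{m=0}^\infty\sum_{j=1}^nS_{1,m+1}\cdots S_{j-1,m+1}\,T_{j,m}\,S_{j+1,m}\cdots S_{n,m}
\end{equation}
converges in operator norm and $\|H\|\le C_nA^nR$. Moreover \eqref{E:homotopy} holds for every $f\in\cd^p$ of degree $q>\nu$.
\end{proposition}

\begin{proof}
By (S2), $\|S_{j,m}\|\le A(m+1)^2$. The inner sum $H_m$ in \eqref{E:H} therefore has norm at most $nA^nR(m+2)^{2n}2^{-m}$. This gives the convergence and the bound.

Let $f\in\cd^p$. By (S3), $T_{j,k}f\in\cd^p$. Applying $\dbar$ to (S3), and then using (S3) for $\dbar f$, gives
\[
\dbar L_{j,k}f=\dbar T_{j,k}\dbar f=L_{j,k}\dbar f.
\]
So each $S_{j,m}$ preserves $\cd^p$ and commutes with $\dbar$ there. Put $G_m=S_{1,m}\cdots S_{n,m}$, so that $G_0=I$. Since $L_{j,m}=S_{j,m}-S_{j,m+1}$,
\begin{align*}
\dbar H_mf+H_m\dbar f&=\sum_{j=1}^nS_{1,m+1}\cdots S_{j-1,m+1}\,(S_{j,m}-S_{j,m+1})\,S_{j+1,m}\cdots S_{n,m}f\\
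&=G_mf-G_{m+1}f.
\end{align*}
After summing over $m$, it remains to show that $G_mf\to0$ as distributions.

Consider one term $g=f_J\,d\bar z_J$ with $|J|>\nu$. It contains a differential from some factor $D_j$ whose system is complete. The operators $S_{i,m}$, $i\ne j$, preserve this property and commute with $S_{j,m}$. Hence (S4) gives
\[
|\langle G_mg,\psi\rangle|\le C_\psi2^{-m}A^{n-1}(m+1)^{2n-2}\|g\|_p,
\]
which tends to $0$.
\end{proof}

\section{One-dimensional factors}\label{S:planar}

Let $\Omega\subset\C$ be any open set. For functions of one variable, $\dbar$ means $\partial/\partial\bar z$. Test functions on $\Omega$ are extended by zero. Throughout this section $C$ is an absolute constant; in particular it does not depend on $\Omega$, $p$, or the scale $r$. Three standard facts, Lemmas \ref{L:dual}, \ref{L:kappa} and \ref{L:poincare}, are proved in the Appendix.

Auerbach's lemma is used twice. It states that a finite dimensional normed space has a basis of unit vectors whose coordinate functionals have norm one.

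\subsection{Discs and weights}
For $r>0$, let $\cb_r$ be the family of open discs of radius $r$ centered on $r(\Z+i\Z)$. Fix $\phi_B\in C_0^\infty(B)$, $B\in\cb_r$, with $0\le\phi_B\le1$, $\sum_B\phi_B=1$ and $|\nabla\phi_B|\le C/r$. For $B\in\cb_r$ with center $a$, define
\[
w_B(z)=\Big(1+\frac{|z-a|^2}{r^2}\Big)^{-3/2},\qquad\omega_B=w_B^{1/p'},\qquad N_B(h)=\|\omega_Bh\|_{p'}.
\]
When $p'=\infty$, $\omega_B=1$. Let $3B$ be the concentric disc of radius $3r$. The following are immediate, the last because $\sum_Bw_B\le C$.
\begin{itemize}
\item[(W1)] $\omega_B\le1$ and $|\dbar\omega_B|\le\omega_B/r$ on $\C$, and $\omega_B\ge1/C$ on $3B$.
\item[(W2)] $\omega_{B'}\le C\omega_B$ if $B'\in\cb_r\cup\cb_{r/2}$ meets $B$.
\item[(W3)] The $\ell^{p'}$ norm of $\{N_B(h)\}_{B\in\cb_r}$ is at most $C\|h\|_{p'}$.
\end{itemize}

Let $X_r$ be the Banach space of $e\in L^{p'}(\C)$ with $\dbar e\in L^{p'}(\C)$, normed by
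\[
\|e\|_{X_r}=r^{-1}\|e\|_{p'}+\|\dbar e\|_{p'}.
\]
For $U$ open, let $W(U)$ be the closure of $C_0^\infty(U)$ in $X_r$; it does not depend on $r$. If $e\in W(U)$, then $e$ and $\dbar e$ vanish a.e.\ off $U$. Multiplication by $\phi_B$ has norm at most $C$ on $X_r$, and maps $W(\Omega)$ into $W(\Omega\cap B)$.

Fix a radial $\theta\in C_0^\infty(\{|z|<1\})$ with integral $1$, and let $\theta_B(z)=r^{-2}\theta((z-a)/r)$. Define the holomorphic polynomial
\[
P_B\psi(z)=\langle\theta_B,\psi\rangle-\langle\partial\theta_B/\partial z,\psi\rangle\,(z-a).
\]
If $\psi$ is holomorphic on $B$, this is its first order Taylor polynomial at $a$, by the mean value property. H\"older's inequality gives
\begin{equation}\label{E:Pbound}
\|P_B\psi\|_{L^{p'}(B)}\le C\|\psi\|_{L^{p'}(B)}.
\end{equation}
Lemma \ref{L:poincare} and the product rule give
\begin{equation}\label{E:local}
\|\phi_B(\psi-P_B\psi)\|_{X_r}\le CN_B(\dbar\psi),\qquad\psi\in C_0^\infty(\C).
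\end{equation}

\subsection{Approximation of test functions}
The function $\phi_BP_B\psi$ approximates $\phi_B\psi$, but need not vanish off $\Omega$. The next lemma corrects this.

\begin{lemma}\label{L:approx}
For each $B\in\cb_r$ there is a linear map $\Pi_B:L^{p'}(\C)\to W(\Omega\cap B)$, with $\Pi_B\psi$ depending only on $P_B\psi$, such that
\begin{itemize}
\item[(a)] $\|\Pi_B\psi\|_{X_r}\le Cr^{-1}\|\psi\|_{L^{p'}(B)}$ for $\psi\in L^{p'}(\C)$;
\item[(b)] $\|\phi_B\psi-\Pi_B\psi\|_{X_r}\le CN_B(\dbar\psi)$ for $\psi\in C_0^\infty(\Omega)$.
\end{itemize}
If $r\ge2\kappa_p(\Omega)$, one may take $\Pi_B=0$.
\end{lemma}

\begin{proof}
Let $W=W(\Omega\cap B)$, and let $Y$ be the span of $\phi_B$ and $z\phi_B$. The image of $Y$ in $X_r/W$ has dimension at most two. Take an Auerbach basis of this image, with coordinate functionals $\lambda_i$, and lift the basis vectors to $x_i\in X_r$ with $\|x_i\|_{X_r}\le2$. For $x\in Y$, with class $[x]$, put
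\[
Ex=x-\sum_i\lambda_i([x])\,x_i.
\]
Then $E$ is linear, $Ex\in W$, and
\begin{equation}\label{E:nearbest}
\|x-Ex\|_{X_r}\le4\operatorname{dist}_{X_r}(x,W).
\end{equation}
Define $\Pi_B\psi=Ex$ with $x=\phi_BP_B\psi$.

Since $0\in W$, \eqref{E:nearbest} gives $\|Ex\|_{X_r}\le5\|x\|_{X_r}$. Part (a) follows from \eqref{E:Pbound}, because $P_B\psi$ is holomorphic. If $\psi\in C_0^\infty(\Omega)$, then $\phi_B\psi\in W$. So \eqref{E:nearbest} gives
\[
\|\phi_B\psi-Ex\|_{X_r}\le5\|\phi_B\psi-x\|_{X_r},
\]
and (b) follows from \eqref{E:local}.

Finally, suppose $r\ge2\kappa_p(\Omega)$. Apply Lemma \ref{L:kappa} to $\omega_B\psi$ and use (W1):
\[
N_B(\psi)\le\kappa_p(\Omega)\big(N_B(\dbar\psi)+r^{-1}N_B(\psi)\big).
\]
Hence $N_B(\psi)\le rN_B(\dbar\psi)$, and (b) holds with $\Pi_B=0$.
\end{proof}

\begin{remark}
The quotient norm in this proof is a kind of capacity of $B\setminus\Omega$. It is never estimated from above or below in geometric terms. This is why no condition on $\Omega$ is needed.
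\end{remark}

Choose $\Pi_B=0$ whenever $r\ge2\kappa_p(\Omega)$, and put $\Pi_r=\sum_{B\in\cb_r}\Pi_B$. The discs have bounded overlap, so (b) and (W3) give
\begin{equation}\label{E:converge}
\|\psi-\Pi_r\psi\|_{p'}\le Cr\|\dbar\psi\|_{p'},\qquad\psi\in C_0^\infty(\Omega).
\end{equation}

\subsection{Kernels at one scale}
The difference $\Pi_{r/2}-\Pi_r$ has finite rank locally, and it is controlled by $\dbar\psi$ alone. It can therefore be factored through $\dbar$.

\begin{lemma}\label{L:kernel}
For each $B\in\cb_r$ there are at most $C$ triples
\[
e_{B,i}\in W(\Omega\cap B),\qquad b_{B,i}\in C_0^\infty(3B),\qquad v_{B,i}\in C^\infty(\Omega)
\]
such that $\dbar v_{B,i}=b_{B,i}$ on $\Omega$,
\begin{equation}\label{E:sizes}
\|e_{B,i}\|_{X_r}=1,\qquad\|b_{B,i}/\omega_B\|_p\le C/r,\qquad\|v_{B,i}/\omega_B\|_{L^p(\Omega)}\le C,
\end{equation}
and
\begin{equation}\label{E:expand}
(\Pi_{r/2}-\Pi_r)\psi=\sum_{B,i}\langle b_{B,i},\psi\rangle\,e_{B,i},\qquad\psi\in C_0^\infty(\Omega).
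\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta_B\psi=\phi_B(\Pi_{r/2}-\Pi_r)\psi$, for $\psi\in L^{p'}(\C)$. Only the discs $B'\in\cb_r\cup\cb_{r/2}$ that meet $B$ contribute. There are at most $C$ of them, and all lie in $3B$. Thus the range of $\Delta_B$ is a subspace of $W(\Omega\cap B)$ of dimension at most $C$. Let $e_{B,i}$ be an Auerbach basis of it for the norm of $X_r$.

The coordinates of $\Delta_B\psi$ are linear combinations of the coefficients of the polynomials $P_{B'}\psi$. So they have the form $\langle b_{B,i},\psi\rangle$ with $b_{B,i}\in C_0^\infty(3B)$, and
\[
|\langle b_{B,i},\psi\rangle|\le\|\Delta_B\psi\|_{X_r}.
\]
Summing over $B$ gives \eqref{E:expand}. Lemma \ref{L:approx}(a) gives $\|b_{B,i}\|_p\le C/r$, and with (W1) this is the second bound in \eqref{E:sizes}.

Now let $\psi\in C_0^\infty(\Omega)$. Both partitions of unity sum to $1$, so
\[
\Delta_B\psi=\phi_B\sum_{B'\in\cb_r}(\phi_{B'}\psi-\Pi_{B'}\psi)-\phi_B\sum_{B'\in\cb_{r/2}}(\phi_{B'}\psi-\Pi_{B'}\psi).
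\]
By Lemma \ref{L:approx}(b) and (W2), $|\langle b_{B,i},\psi\rangle|\le C\|\omega_B\dbar\psi\|_{p'}$. Lemma \ref{L:dual} now supplies $v_{B,i}$.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{P:planar}
Let the factor $D_j=\Omega$ be an open subset of $\C$, and let $R>0$. Then $D_j$ carries a dyadic system with constants $(C,R)$. The system is complete if $R\ge2\kappa_p(\Omega)$.
\end{proposition}

\begin{proof}
Write $x\otimes y$ for the operator $g\mapsto\langle g,y\rangle x$. Apply Lemma \ref{L:kernel} with $r=r_k=2^{-k}R$, and define
\[
t_k=\sum_{B,i}v_{B,i}\otimes e_{B,i},\qquad\ell^1_k=\sum_{B,i}b_{B,i}\otimes e_{B,i},\qquad\ell^0_k=-\sum_{B,i}v_{B,i}\otimes\dbar e_{B,i}.
\]
Each sum has the form $\sum x_{B,i}\otimes y_{B,i}$, where $y_{B,i}$ vanishes off $B$, $\|x_{B,i}/\omega_B\|_p\le\alpha$ and $\|y_{B,i}\|_{p'}\le\beta$. For $g\in L^p(\Omega)$ and $h\in L^{p'}(\Omega)$, H\"older's inequality and (W3) give
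\[
\sum_{B,i}\big\langle|g|,|y_{B,i}|\big\rangle\big\langle|x_{B,i}|,|h|\big\rangle\le C\alpha\beta\sum_B\|g\|_{L^p(\Omega\cap B)}N_B(h)\le C\alpha\beta\|g\|_p\|h\|_{p'}.
\]
By \eqref{E:sizes}, $\|e_{B,i}\|_{p'}\le r_k$ and $\|\dbar e_{B,i}\|_{p'}\le1$. Therefore, on $L^p(\Omega)$,
\begin{equation}\label{E:onevar}
\|t_k\|\le Cr_k,\qquad\|\ell^1_k\|\le C,\qquad\|\ell^0_k\|\le C.
\end{equation}
These bounds remain true when every $x_{B,i}$ and $y_{B,i}$ is replaced by its absolute value. By Fubini's theorem they also hold on $L^p(D)$, with the operators acting in $z_j$.

Let $\epsilon_j$ be exterior multiplication by $d\bar z_j$, and let $\iota_j$ be the corresponding contraction. Then $\epsilon_j\iota_j$ projects onto the terms containing $d\bar z_j$, and $\iota_j\epsilon_j$ onto the remaining terms. Define
\[
T_{j,k}=\iota_j\,t_k,\qquad L_{j,k}=\epsilon_j\iota_j\,\ell^1_k+\iota_j\epsilon_j\,\ell^0_k.
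\]
Properties (S1) and (S2) follow from \eqref{E:onevar}.

For (S3), consider one triple $(e,b,v)$. First replace $e$ by any $\tilde e\in C_0^\infty(\Omega)$. The operator $v\otimes\tilde e$ acts on distributions on $D$ and commutes with derivatives in the other variables, while $\iota_j$ anticommutes with exterior multiplication by the other differentials. Also
\[
\frac{\partial}{\partial\bar z_j}\circ(v\otimes\tilde e)=b\otimes\tilde e,\qquad(v\otimes\tilde e)\circ\frac{\partial}{\partial\bar z_j}=-v\otimes\dbar\tilde e.
\]
Hence, for $f\in\cd^p$,
\[
\dbar\,\iota_j(v\otimes\tilde e)f+\iota_j(v\otimes\tilde e)\dbar f=\epsilon_j\iota_j(b\otimes\tilde e)f-\iota_j\epsilon_j(v\otimes\dbar\tilde e)f.
\]
Let $\tilde e\to e$ in $X_{r_k}$. Since $v,b\in L^p(\Omega)$, the three rank one operators converge in norm, so the identity holds for $e$. Now sum over $(B,i)$. The series converge in $L^1_{\mathrm{loc}}(D)$ by dominated convergence, and (S3) follows.

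Suppose $R\ge2\kappa_p(\Omega)$, so that $\Pi_{r_0}=0$. By \eqref{E:expand}, $\langle\ell^1_kg,\psi\rangle=\langle g,(\Pi_{r_{k+1}}-\Pi_{r_k})\psi\rangle$ for $\psi\in C_0^\infty(\Omega)$. If every term of $f$ contains $d\bar z_j$ and $\psi$ is a test form on $D$, it follows that
\[
\langle S_{j,m}f,\psi\rangle=\langle f,\psi-\Pi_{r_m}\psi\rangle,
\]
with $\Pi_{r_m}$ acting in $z_j$. Applying \eqref{E:converge} on each slice gives (S4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}, upper bound]
Suppose $\kappa_p(D_q)<\infty$ and take $R=2\kappa_p(D_q)$, which is positive by Lemma \ref{L:kappa}. Proposition \ref{P:planar} gives dyadic systems with constants $(C,R)$ on all the factors, complete on $D_q,\dots,D_n$. So Proposition \ref{P:product} applies with $\nu\le q-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:area}]
Take $q=1$ in the result just proved, and use the bound $\kappa_p(D_j)\le2(|D_j|/\pi)^{1/2}$ of Lemma \ref{L:kappa}.
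\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{T:sharp}, lower bound]
Let $0<\tau<\kappa_p(D_q)$. By Lemma \ref{L:kappa}, for each $j\le q$ there is $\psi_j\in C_0^\infty(D_j)$ with $\|\psi_j\|_{p'}=1$ and $\|\dbar\psi_j\|_{p'}\le1/\tau$. Choose $g_j\in C_0^\infty(D_j)$ with $\|g_j\|_p=1$ and $|\langle g_j,\psi_j\rangle|\ge2^{-1/n}$.

Let $\chi$ be a cutoff equal to $1$ for $|z|\le\sigma$ and to $0$ for $|z|\ge2\sigma$, with $|\nabla\chi|\le C/\sigma$. Put $u_1=\chi\,\cc g_1$. For large $\sigma$,
\[
\dbar u_1=g_1+(\dbar\chi)\,\cc g_1,\qquad\|(\dbar\chi)\,\cc g_1\|_p\le C\sigma^{2/p-2}\|g_1\|_1.
\]
The last bound tends to $0$ if $p>1$ and equals $C$ if $p=1$. So $\sigma$ can be fixed with $\|\dbar u_1\|_p\le C$ and $\langle\dbar u_1,\psi_1\rangle=\langle g_1,\psi_1\rangle$.

For $j>q$, let $g_j$ be the positive multiple of $(1+|z|^2/s^2)^{-3/2}$ that has norm one in $L^p(D_j)$, where $s\ge n\|u_1\|_p$. Then $\|\dbar g_j\|_p\le1/s$. Choose $\psi_j\in C_0^\infty(D_j)$ with $\|\psi_j\|_{p'}=1$ and $|\langle g_j,\psi_j\rangle|\ge2^{-1/n}$. Define
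\[
U=u_1(z_1)g_2(z_2)\cdots g_n(z_n)\,d\bar z_2\wedge\dots\wedge d\bar z_q,\qquad f=\dbar U,
\]
with no differentials if $q=1$. Then $U\in L^p_{(0,q-1)}(D)$ and $\|f\|_p\le C+1$.

Let $J=\{1,\dots,q\}$ and $\Psi=\psi_1(z_1)\cdots\psi_n(z_n)$. If $\dbar u=f$, then
\[
\frac12\le|\langle f_J,\Psi\rangle|\le\sum_{j\le q}\big|\langle u_{J\setminus\{j\}},\partial\Psi/\partial\bar z_j\rangle\big|\le\frac{\|u\|_p}{\tau}.
\]
So $f\ne0$, and every solution has $\|u\|_p\ge c\,\tau\|f\|_p$. This proves the lower bound. The form $f$ lies in the range of $\dbar$. When $\kappa_p(D_q)=\infty$, the open mapping theorem therefore shows that the range is not closed.
\end{proof}

\section{Higher dimensional factors}\label{S:higher}

In this section the factor $D_j=\Omega\subset\C^N$, $N\ge2$, is bounded and strongly pseudoconvex with $C^2$ boundary. Constants may depend on $\Omega$. A dyadic system is obtained by cutting a classical kernel into Euclidean shells. For $\zeta,z\in\Omega$, write $\eta=\zeta-z$.

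\subsection{The weighted kernel}
Forn\ae ss's embedding theorem \cite{For} provides a Stein neighborhood $U$ of $\overline\Omega$, a holomorphic embedding $F:U\to\C^M$, and a bounded strongly convex domain $G\subset\C^M$ with $C^2$ boundary, such that $\Omega=F^{-1}(G)$ and $F(U)$ meets $bG$ transversally. Choose a $C^2$ defining function $\varrho$ for $G$ with positive definite Hessian on $\overline G$. By Whitney's approximation theorem, $\varrho$ may be taken $C^\infty$ inside $G$. Then $\rho=\varrho\circ F$ is a $C^2$ defining function for $\Omega$, smooth in $\Omega$.

By Hefer's lemma, $F_l(\zeta)-F_l(z)=\sum_iF_{li}(\zeta,z)\eta_i$ with $F_{li}$ holomorphic on $U\times U$. Put
\[
h_i(\zeta,z)=\sum_l\frac{\partial\varrho}{\partial w_l}(F(\zeta))\,F_{li}(\zeta,z),\qquad\Phi=\sum_ih_i\eta_i-\rho(\zeta).
\]
Convexity of $\varrho$ gives $2\operatorname{Re}\Phi\ge|\rho(\zeta)|+|\rho(z)|+c|\eta|^2$. Also $h_i=\partial_i\rho(x)+O(|\eta|)$, for both $x=\zeta$ and $x=z$. So, for either choice of $x$,
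\begin{equation}\label{E:Phi}
|\rho(\zeta)|+|\rho(z)|+|\eta|^2+\Big|\sum_i\partial_i\rho(x)\,\eta_i\Big|\le C|\Phi|.
\end{equation}
It follows that, for $0<t\le\operatorname{diam}\Omega$,
\begin{equation}\label{E:shell}
\int_{t/2\le|\eta|\le2t}|\Phi|^{-2}\,dV\le Ct^{2N-2}\log(2+1/t),
\end{equation}
where the integral is taken in either variable and the other variable $x$ is fixed. Indeed, at each $x$ either $|\rho(x)|\ge c$ or $|\partial\rho(x)|\ge c$. In the first case $|\Phi|$ is bounded below. In the second, a unitary change of coordinates gives $|\Phi|\ge c(|\eta_1|+t^2)$, and integrating first in $\eta_1$ yields \eqref{E:shell}.

A form $M(\zeta,z)$ on $\Omega\times\Omega$ is the kernel of the operator $f\mapsto\int_{\zeta\in\Omega}M\wedge f$, where $\zeta$ takes the place of the $j$-th variable of $f$. Let $h=\sum h_i\,d\zeta_i$, $Q=-h/\rho(\zeta)$ and $\beta=\sum\bar\eta_i\,d\zeta_i$, and let $\dbar$ act in both variables. The weighted Koppelman formula of Berndtsson and Andersson \cite{BA}, with the weight function $\lambda\mapsto\lambda^{-2}$, states the following. For suitable constants $c_l$, the forms
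\begin{align*}
K&=\sum_{l=0}^{N-1}c_l\Big(\frac{-\rho(\zeta)}{\Phi}\Big)^{l+2}\,\frac{\beta\wedge(\dbar\beta)^{N-1-l}\wedge(\dbar Q)^l}{|\eta|^{2(N-l)}},\\
P&=c_N\Big(\frac{-\rho(\zeta)}{\Phi}\Big)^{N+2}(\dbar Q)^N
\end{align*}
satisfy $\dbar K=[\Delta]-P$ as currents on $\Omega\times\Omega$. Here $[\Delta]$ is the kernel of the identity operator on $(0,*)$-forms.

Since $\dbar Q=-\rho^{-1}\dbar h+\rho^{-2}\dbar\rho\wedge h$ and $(\dbar\rho\wedge h)^2=0$, one has $|(\dbar Q)^l|\le C|\rho(\zeta)|^{-l-1}$. With \eqref{E:Phi}, this gives
\begin{equation}\label{E:KP}
|K|\le C\frac{|\rho(\zeta)|}{|\Phi|}\Big(\frac1{|\eta|^{2N-1}}+\frac1{|\Phi|^2|\eta|^{2N-3}}\Big),\qquad|P|\le\frac{C}{|\Phi|^2|\eta|^{2N-2}}.
\end{equation}

\subsection{The dyadic system}

\begin{proposition}\label{P:spc}
For every $p\in[1,\infty]$, the factor $\Omega$ carries a complete dyadic system.
\end{proposition}

\begin{proof}
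Let $R=\operatorname{diam}\Omega$. Choose a smooth $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_k=\chi(2^k|\eta|/R)$. Then $\chi_0=1$ on $\Omega\times\Omega$. Let $T_{j,k}$ and $L_{j,k}$ have the kernels
\[
M_k=(\chi_k-\chi_{k+1})K,\qquad\dbar M_k=\dbar(\chi_k-\chi_{k+1})\wedge K-(\chi_k-\chi_{k+1})P.
\]
These are smooth on $\Omega\times\Omega$, of bidegrees $(N,N-1)$ and $(N,N)$. They are supported where $t/2\le|\eta|\le2t$, with $t=2^{-k}R$. By \eqref{E:Phi}, \eqref{E:shell} and \eqref{E:KP}, integration in either variable gives
\[
\int|M_k|\,dV\le C(k+1)2^{-k},\qquad\int|\dbar M_k|\,dV\le C(k+1).
\]
Schur's test yields (S1) and (S2).

For (S3), put $\vartheta_\ve(\zeta)=1-\chi(-\rho(\zeta)/\ve)$. The kernel $\vartheta_\ve M_k$ is smooth, of odd degree, of full degree in $d\zeta$, and compactly supported in $\zeta$. Stokes' theorem gives
\[
\dbar\int\vartheta_\ve M_k\wedge f+\int\vartheta_\ve M_k\wedge\dbar f=\int\dbar(\vartheta_\ve M_k)\wedge f.
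\]
For fixed $k$, \eqref{E:Phi} and \eqref{E:KP} show that $|M_k|\le C_k|\rho(\zeta)|$ and that $\dbar M_k$ is bounded. So $\dbar\vartheta_\ve\wedge M_k\to0$ boundedly and pointwise as $\ve\to0$. For $f\in\cd^p$, (S3) follows by dominated convergence.

For (S4), note that $\sum_{k<m}M_k=(1-\chi_m)K$. Thus $S_{j,m}$ has kernel $P+\dbar(\chi_mK)$. Since $Q$ is holomorphic in $z$, the form $P$ has bidegree $(N,N)$ in $\zeta$. It therefore annihilates forms whose terms all contain a differential from $\Omega$. For such $f$ and a test form $\psi$, it follows that $\langle S_{j,m}f,\psi\rangle=\langle f,\psi_m\rangle$, where $\psi_m$ is the transpose of $\dbar(\chi_mK)$ applied to $\psi$.

Each coefficient of $\psi_m$ is a finite sum of integrals
\[
\int\chi_m\,\frac{\bar\eta_i}{|\eta|^{2(N-l)}}\,a(\zeta,z)\,\psi'(z)\,dV(z),\qquad0\le l\le N-1,
\]
and of their first derivatives in $\bar\zeta$. Here $a$ is smooth on $\Omega\times\Omega$, $\psi'$ is a coefficient of $\psi$ or a first derivative of one, and the variables of the other factors are suppressed. After the substitution $z=\zeta-\eta$, derivatives in $\bar\zeta$ fall only on $a\psi'$. Hence, for large $m$, $\psi_m$ is supported in a fixed compact subset of $D$, and
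\[
|\psi_m|\le C_\psi\int_{|\eta|\le2^{1-m}R}|\eta|^{1-2N}\,dV\le C'_\psi2^{-m}.
\]
This proves (S4) for large $m$. The finitely many remaining $m$ are covered by (S2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:higher}]
By Propositions \ref{P:planar} and \ref{P:spc}, every factor carries a complete dyadic system. Take the largest of the constants $A$ and $R$, and apply Proposition \ref{P:product} with $\nu=0$.
\end{proof}

\section{Appendix: Duality and Cauchy transforms in $\C$}

The facts collected here are standard. Proofs are included because the endpoint exponents, and the independence of the constants from $p$ and $\Omega$, are needed above.

\begin{lemma}\label{L:dual}
Let $\omega$ be a positive smooth function on $\Omega$. Suppose $b\in L^1_{\mathrm{loc}}(\Omega)$ satisfies $|\langle b,\psi\rangle|\le\Lambda\|\omega\dbar\psi\|_{p'}$ for all $\psi\in C_0^\infty(\Omega)$. Then there is a function $v$ on $\Omega$ with $\dbar v=b$ and $\|v/\omega\|_p\le\Lambda$. If $b$ is smooth, so is $v$.
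\end{lemma}

\begin{proof}
Extend the functional $\omega\dbar\psi\mapsto-\langle b,\psi\rangle$ by the Hahn--Banach theorem. If $p'<\infty$, extend it to $L^{p'}(\Omega)$. If $p'=\infty$, extend it to the continuous functions vanishing at infinity on $\Omega$. The extension is represented by an $L^p$ function, respectively a finite measure, $\mu$ of norm at most $\Lambda$. Then $v=\omega\mu$ satisfies $\dbar v=b$ on $\Omega$.

By Weyl's lemma, $v$ differs locally by a holomorphic function from the Cauchy transform of a cutoff of $b$. So $v$ is a locally integrable function, and it is smooth if $b$ is. In particular $\mu\in L^1(\Omega)$ when $p=1$.
\end{proof}

\begin{lemma}\label{L:kappa}
For every open $\Omega\subset\C$ and $p\in[1,\infty]$,
\[
\kappa_p(\Omega)=\sup_{0\ne\psi\in C_0^\infty(\Omega)}\frac{\|\psi\|_{p'}}{\|\dbar\psi\|_{p'}}\le2\Big(\frac{|\Omega|}{\pi}\Big)^{1/2}.
\]
\end{lemma}

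\begin{proof}
If $\dbar u=g$, then $|\langle g,\psi\rangle|\le\|u\|_p\|\dbar\psi\|_{p'}$. So the supremum is at most $\kappa_p(\Omega)$. The reverse inequality is Lemma \ref{L:dual} with $\omega=1$. Among sets of given area, $\int_\Omega|z-\zeta|^{-1}\,dA(\zeta)$ is largest for the disc centered at $z$. Schur's test applied to $\cc$ then gives the last bound.
\end{proof}

\begin{lemma}\label{L:poincare}
For $B\in\cb_r$ and $\psi\in C_0^\infty(\C)$,
\[
\|\psi-P_B\psi\|_{L^{p'}(B)}\le CrN_B(\dbar\psi).
\]
\end{lemma}

\begin{proof}
By translation and dilation, assume $B$ is the unit disc. The function $\psi$ is the Cauchy transform of $h=\dbar\psi$ over $\C$. Write $\psi=\psi_1+\psi_2$, where $\psi_1$ comes from $|\zeta|\le2$ and $\psi_2$ from $|\zeta|>2$. Young's inequality and \eqref{E:Pbound} give
\[
\|\psi_1-P_B\psi_1\|_{L^{p'}(B)}\le C\|\psi_1\|_{L^{p'}(B)}\le CN_B(h).
\]
The function $\psi_2$ is holomorphic for $|z|<2$, so $P_B\psi_2$ is its first order Taylor polynomial at $0$. Now
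\[
\frac1{z-\zeta}+\frac1\zeta+\frac z{\zeta^2}=\frac{z^2}{\zeta^2(z-\zeta)}.
\]
Hence $|\psi_2-P_B\psi_2|\le C\int w_B|h|\,dA$ on $B$. Since $w_B$ is integrable, H\"older's inequality bounds this by $CN_B(h)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BA} B. Berndtsson and M. Andersson, \emph{Henkin--Ramirez formulas with weight factors}, Ann. Inst. Fourier \textbf{32} (1982), no.~3, 91--110.

\bibitem{Chak} D. Chakrabarti, \emph{Spectrum of the complex Laplacian on product domains}, arXiv:0911.3451.

\bibitem{CS} D. Chakrabarti and M.-C. Shaw, \emph{The Cauchy--Riemann equations on product domains}, Math. Ann. \textbf{349} (2011), 977--998.

\bibitem{CM} L. Chen and J. D. McNeal, \emph{Product domains, multi-Cauchy transforms, and the $\dbar$ equation}, Adv. Math. \textbf{360} (2020); arXiv:1904.09401.

\bibitem{Clement} Ph. Cl\'ement, \emph{Approximation by finite element functions using local regularization}, RAIRO Anal. Num\'er. \textbf{9} (1975), 77--84.

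\bibitem{DPZ} R. X. Dong, Y. Pan and Y. Zhang, \emph{Uniform estimates for the canonical solution to the $\dbar$-equation on product domains}, arXiv:2006.14484.

\bibitem{FP} M. Fassina and Y. Pan, \emph{Supnorm estimates for $\dbar$ on product domains in $\C^n$}, arXiv:1903.10475.

\bibitem{Fef} C. Fefferman, \emph{Interpolation and extrapolation of smooth functions by linear operators}, Rev. Mat. Iberoamericana \textbf{21} (2005), 313--348.

\bibitem{For} J. E. Forn\ae ss, \emph{Embedding strictly pseudoconvex domains in convex domains}, Amer. J. Math. \textbf{98} (1976), 529--569.

\bibitem{GLR} A.-K. Gallagher, J. Lebl and K. Ramachandran, \emph{The closed range property for the $\dbar$-operator on planar domains}, arXiv:1901.04390.

\bibitem{Henkin} G. M. Henkin, \emph{Uniform estimates for solutions to the $\dbar$-problem in Weil domains}, Uspehi Mat. Nauk \textbf{26} (1971), no.~3, 211--212.

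\bibitem{Kerzman} N. Kerzman, \emph{H\"older and $L^p$ estimates for solutions of $\dbar u=f$ in strongly pseudoconvex domains}, Comm. Pure Appl. Math. \textbf{24} (1971), 301--379.

\bibitem{Li} S.-Y. Li, \emph{Solving the Kerzman's problem on the sup-norm estimate for $\dbar$ on product domains}, arXiv:2211.01507 and arXiv:2307.04951.

\bibitem{LLL} S.-Y. Li, S. Long and J. Luo, \emph{$\dbar$-estimates on the product of bounded Lipschitz domain}, arXiv:2409.00293.

\bibitem{Mazya} V. Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, 2011.

\bibitem{NW} A. Nijenhuis and W. B. Woolf, \emph{Some integration problems in almost-complex and complex manifolds}, Ann. of Math. \textbf{77} (1963), 424--489.

\bibitem{SH} A. G. Sergeev and G. M. Henkin, \emph{Uniform estimates for solutions of the $\dbar$-equation in pseudoconvex polyhedra}, Mat. Sb. \textbf{112} (1980), 522--567.

\bibitem{Vit} A. G. Vitushkin, \emph{The analytic capacity of sets in problems of approximation theory}, Russian Math. Surveys \textbf{22} (1967), no.~6, 139--200.

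\bibitem{YZ} L. Yao and Y. Zhang, \emph{On $\dbar$ homotopy formulae for product domains: Nijenhuis--Woolf's formulae and optimal Sobolev estimates}, arXiv:2502.00925.

\bibitem{Yuan} Y. Yuan, \emph{Uniform estimates of the Cauchy--Riemann equation on product domains}, arXiv:2207.02592.

\end{thebibliography}

\end{document}
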